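\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\co}{\colon}
\newcommand{\gprod}[3]{(#1|#2)_{#3}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Cohomology of the Bowditch boundary via subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manning and Wang proved that the cohomology of a relatively hyperbolic group pair of type $F_\infty$, with group ring coefficients, is the reduced \v{C}ech cohomology of its Bowditch boundary, shifted by one degree. We give a short proof, which compares two cochain complexes on the cusped graph by means of one chain homotopy. The proof does not use the $F_\infty$ hypothesis, and so it answers a question of Manning and Wang.
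\end{abstract}
\maketitle

\section{Introduction}

The boundary of a hyperbolic group determines its cohomology with group ring coefficients. This is a theorem of Bestvina and Mess \cite{BM91}, who found isomorphisms
\[ H^k(G;AG)\cong \check H^{k-1}(\partial G;A). \]
(Here and below, $A$ is an arbitrary ring and $\check H^*$ is reduced \v{C}ech cohomology.) For a relatively hyperbolic pair $(G,\mc P)$, the corresponding objects are the relative cohomology of Bieri and Eckmann \cite{BE78} and the boundary $\partial(G,\mc P)$ of Bowditch \cite{Bow12}. Kapovich proved the relative formula for geometrically finite Kleinian groups \cite{K09}. Manning and Wang proved it whenever $G$ and the members of $\mc P$ are of type $F_\infty$ \cite[Theorem 1.1]{MW}, and asked whether this assumption can be dropped \cite[Question 1.2]{MW}. We give an elementary proof of their theorem, which shows that it can.

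\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $(G,\mc P)$ be a relatively hyperbolic group pair and let $A$ be a ring. In each degree $k$ there is an isomorphism of $AG$--modules
\[ H^k(G,\mc P;AG)\cong \check H^{k-1}(\partial(G,\mc P);A). \]
\end{restatable}

As in \cite{MW}, the groups in a pair are finitely generated, the family $\mc P$ is finite, and torsion is allowed.

The proof in \cite{MW} is topological. For each $N$, an $N$--connected cusped space is assembled from classifying spaces, given a warped product metric, and compared with a Rips complex. Its compactification is shown to be locally $N$--connected, using the $Z$--set methods of \cite{BM91}, and the result follows by passing between simplicial, singular, sheaf and \v{C}ech cohomology. Our proof uses none of these steps. We work with functions on tuples of vertices of the cusped graph. Each side of Theorem \ref{thm:main} is, nearly by definition, the cohomology of a complex of such functions, and one complex contains the other. Subdividing tuples along geodesics deforms the larger complex into the smaller, in all degrees at once. The only results we quote are textbook facts about hyperbolic spaces and homology. (Manning and Wang also use their compactification to study Poincar\'e duality pairs and the dimension of the boundary. We do not treat those applications.)

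The ingredients have a history. Filling cycles along fellow-traveling paths is the usual way to prove finiteness properties of combable groups \cite{Alo92}. Equivariant chain maps which replace a tuple by a chain of small simplices near geodesics come from Mineyev's work on bounded cohomology \cite{Min01}. Relative versions are due to Mineyev and Yaman \cite{MY} and, on the cusped graph, to Franceschini \cite{Fra18}. The resolution in Proposition \ref{prop:group} is a variant of the relative standard resolution used in those two papers. Comparing functions on tuples with the cohomology of a boundary is an idea from Roe's coarse cohomology \cite{Roe93}. For proper hyperbolic spaces that comparison is known to be an isomorphism: see Fukaya and Oguni \cite[Section 5]{FO16}, who follow Higson and Roe \cite{HR95}. Engel and Wulff \cite{EW} extend it to spaces with suitable combings by contracting compactified Rips complexes, and recover the Bestvina--Mess formula. Like them, we let the size of simplices grow rather than fixing one Rips complex. What we add is the observation that a single equivariant homotopy passes directly from relative group cohomology to the \v{C}ech complex of the boundary.

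\subsection{Outline}
Section \ref{sec:prelim} contains the definitions and three short consequences of thin triangles. In Section \ref{sec:complexes} we introduce the two cochain complexes, identify their cohomology, and construct the subdivision. Theorem \ref{thm:main} is deduced in Subsection \ref{ss:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gromov hyperbolic graphs}
Let $X$ be a connected, locally finite graph with edges of length one, vertex set $V$ and path metric $d$. Write $N_c(Y)$ for the closed $c$--neighborhood of $Y\subseteq X$, and put $\gprod{y}{y'}{x}=\frac12(d(x,y)+d(x,y')-d(y,y'))$. We assume that $X$ is \emph{$\delta$--hyperbolic}: on any two geodesics $[x,y]$ and $[x,y']$, the points at distance $t$ from $x$ are at most $\delta$ apart whenever $t\le\gprod{y}{y'}{x}$. Let $\partial X$ be the Gromov boundary and let $o\in X$ be a basepoint. We use the following standard facts; see \cite[III.H.1 and III.H.3]{BH99}.

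\begin{enumerate}[label=(H\arabic*)]
\item\label{H:quad} Each side of a geodesic quadrilateral lies in the closed $2\delta$--neighborhood of the union of the other three.
\item\label{H:compact} The space $\overline X=X\cup\partial X$ is compact and metrizable. The subset $\partial X$ is closed, and each of its points is a limit of vertices. Isometries of $X$ extend to homeomorphisms of $\overline X$.
\item\label{H:escape} Let $[x_m,y_m]$ be geodesics in $X$, with $x_m\to\xi$ and $y_m\to\eta$ in $\overline X$. Then $d(o,[x_m,y_m])\to\infty$ if and only if $\xi=\eta\in\partial X$.
\end{enumerate}
The last is the usual description of convergence by Gromov products, since $d(o,[x,y])$ and $\gprod{x}{y}{o}$ differ by at most $\delta$.

\begin{definition}
The \emph{hull} of $Y\subseteq X$, written $\Hull(Y)$, is the union of all geodesics with both endpoints in $Y$. We put $\Hull^0(Y)=Y$ and $\Hull^{k+1}(Y)=\Hull(\Hull^k(Y))$.
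\end{definition}

The hull of $Y$ is connected and contains $Y$, and it is bounded if $Y$ is.

\begin{lemma}\label{lem:hull}
For $k\geq 0$ we have $\Hull^{k+1}(Y)\subseteq N_{2k\delta}(\Hull(Y))$.
\end{lemma}
\begin{proof}
Any two points $u,v\in\Hull(Y)$ are joined inside $\Hull(Y)$ by three geodesics $[u,a]$, $[a,b]$, $[b,v]$ with $a,b\in Y$. So \ref{H:quad} gives $\Hull^2(Y)\subseteq N_{2\delta}(\Hull(Y))$. Apply this to each of $Y,\Hull(Y),\dots,\Hull^{k-1}(Y)$.
\end{proof}

\begin{lemma}\label{lem:comb}
Fix $x\in V$, and choose a geodesic $[x,y]$ for each $y\in V$. For an integer $t\ge0$, let $r_ty$ be the vertex of $[x,y]$ at distance $\min\{t,d(x,y)\}$ from $x$. Then
\[ d(r_sy,r_ty')\le d(y,y')+\delta+|s-t|. \]
\end{lemma}
\begin{proof}
Since $d(r_sy,r_ty)\le|s-t|$, we may take $s=t$. Put $a=d(x,r_ty)$, $a'=d(x,r_ty')$ and $b=\min\{a,a',\gprod{y}{y'}{x}\}$. Crossing from one geodesic to the other at distance $b$ from $x$ shows that $d(r_ty,r_ty')\le a+a'-2b+\delta$. The number $a+a'-2b$ equals either $|a-a'|$ or $a+a'-2\gprod{y}{y'}{x}$, and both are at most $d(y,y')$.
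\end{proof}

\subsection{The cusped graph and the Bowditch boundary}
A \emph{group pair} $(G,\mc P)$ consists of a group and a finite family of subgroups, all finitely generated. Choose a finite generating set $S$ of $G$ such that $S\cap P$ generates $P$ for each $P\in\mc P$. We use the construction of Groves and Manning \cite{GM08}, as does \cite{MW}.

\begin{definition}
The \emph{cusped graph} $X$ is obtained from the Cayley graph of $(G,S)$ by adding a vertex $(g,P,n)$ for each $g\in G$, $P\in\mc P$ and integer $n\ge1$, and the following edges.
\begin{enumerate}
\item A \emph{vertical} edge joins $(g,P,n-1)$ to $(g,P,n)$, where $(g,P,0)$ means $g$.
\item A \emph{horizontal} edge joins $(g,P,n)$ to $(gp,P,n)$ whenever $p\in P\setminus\{1\}$ has length at most $2^n$ in the generators $S\cap P$.
\end{enumerate}
The pair is \emph{relatively hyperbolic} if $X$ is $\delta$--hyperbolic for some $\delta$. Its \emph{Bowditch boundary} $\partial(G,\mc P)$ is then $\partial X$.
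\end{definition}

From now on, $X$ is the cusped graph of a relatively hyperbolic pair, with basepoint $1\in G$. It is locally finite, $G$ acts freely on its vertex set $V$, and $(g,P,n)$ is at distance $n$ from the subset $G\subseteq V$. For $n\ge1$, an \emph{$n$--horoball} is a set of the form
\[ \{(gp,P,m)\mid p\in P,\ m\ge n\}. \]
The $n$--horoballs are the vertex sets of the components of $\{x\in X\mid d(G,x)\ge n\}$. They are indexed by the $G$--set $\bigsqcup_{P\in\mc P}G/P$. The next lemma includes a weak form of the convexity of horoballs \cite[Lemma 3.26]{GM08}.

\begin{lemma}\label{lem:horoball}
Let $Y\subseteq V$ be nonempty and let $n\ge1$. If $d(G,\Hull(Y))\ge n$, then $Y$ lies in an $n$--horoball. If $Y$ lies in an $n$--horoball, then $d(G,\Hull(Y))\ge n-2\delta$.
\end{lemma}
\begin{proof}
The first statement holds because $\Hull(Y)$ is connected. For the second, join two vertices of $Y$ by going up vertically, crossing at most one horizontal edge, and coming down vertically. These three paths are geodesics at distance at least $n$ from $G$, so \ref{H:quad} applies.
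\end{proof}

\subsection{\v{C}ech cohomology}\label{ss:cech}
We use indexed covers, as in \cite[Chapter IX]{ES52}. Let $\mc U=(U_i)_{i\in I}$ be an open cover of a space $Z$; empty and repeated members are allowed. For $k\geq 0$, let $C^k(\mc U)$ consist of the $A$--valued functions on those tuples $(i_0,\dots,i_k)$ for which $U_{i_0}\cap\dots\cap U_{i_k}\ne\emptyset$. With the usual coboundary and the augmentation term $C^{-1}(\mc U)=A$, this is a cochain complex. Then $\check H^*(Z;A)$ is the direct limit of $H^*(C^*(\mc U))$ under refinement, and any cofinal family of covers computes it. If $g\co Z\to Z$ is continuous, $(U'_j)_{j\in J}$ is another open cover, and $\lambda\co J\to I$ satisfies $g(U'_j)\subseteq U_{\lambda(j)}$, then $g^*$ is represented by pulling back cochains along $\lambda$. The refinement maps are the case $g=\mathrm{id}$.

\subsection{Cohomology of group pairs}
Suppose $\mc P\neq\emptyset$, and let $\Delta$ be the kernel of the augmentation $\bigoplus_{P\in\mc P}\Z[G/P]\to\Z$. For a left $\Z G$--module $M$, the definition in \cite{BE78} is
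\[ H^k(G,\mc P;M)=\Ext^{k-1}_{\Z G}(\Delta,M). \]
If $\mc P=\emptyset$, then $H^k(G,\mc P;M)$ means $H^k(G;M)$. Right multiplication on $AG$ makes $H^k(G,\mc P;AG)$ a right $AG$--module.

\begin{lemma}\label{lem:ext}
Suppose $\mc P\ne\emptyset$. Let $\dots\to Q_1\to Q_0\to0$ be a complex of free $\Z G$--modules whose homology is $\Delta$ in degree one and zero in all other degrees. Then
\[ H^k(\Hom_{\Z G}(Q_*,M))\cong H^k(G,\mc P;M), \]
naturally in $M$ and compatibly with chain maps inducing the identity on $\Delta$.
\end{lemma}
\begin{proof}
The map $Q_1\to Q_0$ is onto, so it splits. Let $K$ be its kernel. The subcomplex $\dots\to Q_3\to Q_2\to K\to 0$ is a projective resolution of $\Delta$, shifted by one degree. It has a contractible complement, so restriction to it gives the isomorphism.
\end{proof}

\section{Two cochain complexes for $(G,\mc P)$}\label{sec:complexes}

We will define cochain complexes $L^*\subseteq E^*$ with three properties.
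\begin{enumerate}
\item $E^*$ computes the cohomology of the pair (Proposition \ref{prop:group}).
\item $L^*$ computes the cohomology of the boundary (Proposition \ref{prop:boundary}).
\item Subdivision (Proposition \ref{prop:subdivide}) deforms $E^*$ into $L^*$.
\end{enumerate}

A \emph{$k$--simplex} is any tuple $\sigma=(x_0,\dots,x_k)\in V^{k+1}$. Its hull and its diameter are those of the set $\{x_0,\dots,x_k\}$. Let $C_k$ be the free abelian group on the $k$--simplices, with boundary $\partial\sigma=\sum_i(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_k)$ for $k\geq 1$, and $C_{-1}=0$. The complex of all tuples in a nonempty set has the homology of a point, as one sees by coning to any element. Thus $C_*$ is a free $\Z G$--resolution of $\Z$.

Let $C^k=\Hom_\Z(C_k,A)$, with coboundary $f\mapsto f\partial$. This is a complex of right $AG$--modules, where $(f\cdot ag)(\sigma)=f(g\sigma)a$. We write $\supp f$ for the set of simplices on which $f$ is nonzero.

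\begin{definition}\label{def:complexes}
A cochain $f\in C^k$ is \emph{anchored at} $Y\subseteq V$ if $d(Y,\Hull(\sigma))$ is bounded as $\sigma$ ranges over $\supp f$. It is \emph{orbit-finite} if, for each $\sigma$, we have $f(g\sigma)=0$ for all but finitely many $g\in G$. Define $AG$--submodules
\begin{align*}
L^k&=\{f\in C^k\mid f\text{ is anchored at }\{1\}\},\\
E^k&=\{f\in C^k\mid f\text{ is anchored at }G\text{ and is orbit-finite}\}.
\end{align*}
\end{definition}

We have $L^k\subseteq E^k$. Indeed, any $f\in L^k$ is anchored at $G$. Moreover, if $\sigma$ is fixed and $f(g\sigma)\ne0$, then $d(g^{-1},\Hull(\sigma))=d(1,\Hull(g\sigma))$ is bounded independently of $g$, which leaves finitely many choices for $g$.

\begin{definition}
A $\Z G$--homomorphism $\psi\co C_k\to C_l$ is \emph{controlled} if there is a constant $c$ such that $\Hull(\tau)\subseteq N_c(\Hull(\sigma))$ for every $k$--simplex $\sigma$ and every simplex $\tau$ occurring in $\psi\sigma$.
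\end{definition}

\begin{lemma}\label{lem:controlled}
If $\psi\co C_k\to C_l$ is controlled, then $f\mapsto f\psi$ takes $L^l$ into $L^k$ and $E^l$ into $E^k$.
\end{lemma}
\begin{proof}
If $f(\psi\sigma)\ne0$, then some $\tau\in\supp f$ occurs in $\psi\sigma$, and $d(Y,\Hull(\sigma))\le d(Y,\Hull(\tau))+c$. So $f\psi$ is anchored at $Y$ if $f$ is. Since $\psi(g\sigma)=g\psi\sigma$ and $\psi\sigma$ is a finite sum, $f\psi$ is orbit-finite if $f$ is.
\end{proof}

The map $\partial$ is controlled with $c=0$, so $L^*$ and $E^*$ are subcomplexes of $C^*$.

\subsection{Cohomology of the pair}

\begin{prop}\label{prop:group}
There are isomorphisms of $AG$--modules $H^k(E^*)\cong H^k(G,\mc P;AG)$.
\end{prop}
\begin{proof}
As in \cite[Lemma VIII.7.4]{Bro82}, send an orbit-finite cochain $f$ to the homomorphism
\[ \sigma\longmapsto\sum_{g\in G}f(g^{-1}\sigma)\,g. \]
This identifies the orbit-finite cochains with $\Hom_{\Z G}(C_*,AG)$, as complexes of right $AG$--modules. The inverse takes the coefficient of $1$. If $\mc P=\emptyset$, then $V=G$, every cochain is anchored at $G$, and we are done.

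Otherwise, for $n\geq 1$ let $B_*(n)\subseteq C_*$ be the $G$--invariant subcomplex spanned by the simplices whose vertices lie in a single $n$--horoball. By Lemma \ref{lem:horoball}, a cochain is anchored at $G$ if and only if it vanishes on $B_*(n)$ for some $n$. Hence $E^*$ is an increasing union
\begin{equation}\label{eq:union}
E^*=\bigcup_{n\ge1}\Hom_{\Z G}\bigl(C_*/B_*(n),AG\bigr).
\end{equation}
Now $B_*(n)$ is the direct sum, over the $n$--horoballs, of the complexes of all tuples in them. Its homology is therefore $\bigoplus_{P}\Z[G/P]$, concentrated in degree zero, and this maps to $H_0(C_*)=\Z$ by the augmentation. By the long exact sequence, the homology of $C_*/B_*(n)$ is $\Delta$, concentrated in degree one, and the projection $C_*/B_*(n+1)\to C_*/B_*(n)$ induces the identity on $\Delta$. The quotient $C_*/B_*(n)$ is free over $\Z G$, since $G$ freely permutes the simplices outside $B_*(n)$.

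By Lemma \ref{lem:ext}, each complex on the right of \eqref{eq:union} has cohomology $H^*(G,\mc P;AG)$, and the inclusions between them induce isomorphisms. So their union has the same cohomology.
\end{proof}

\subsection{Cohomology of the boundary}
The complex $L^*$ plays the part of the locally zero cochains in Alexander--Spanier theory. To see this, we index covers of $\partial X$ by the vertices of $X$.

\begin{prop}\label{prop:boundary}
There are isomorphisms of $AG$--modules $H^k(L^*)\cong\check H^{k-1}(\partial X;A)$.
\end{prop}
\begin{proof}
Using \ref{H:compact}, choose a metric $\rho$ inducing the topology of $\overline X$. For $\epsilon>0$, the sets
\[ U_\epsilon(x)=\{\xi\in\partial X\mid\rho(x,\xi)<\epsilon\},\qquad x\in V, \]
form an open cover $\mc U_\epsilon$ of $\partial X$. They have $\rho$--diameter at most $2\epsilon$, so these covers are cofinal by the Lebesgue number lemma. Call a simplex \emph{$\epsilon$--small} if some point of $\partial X$ is at $\rho$--distance less than $\epsilon$ from all its vertices. For $k\geq 0$, the elements of $C^k(\mc U_\epsilon)$ are exactly the functions on $\epsilon$--small $k$--simplices. As $\epsilon$ decreases, the identity of $V$ serves as a refinement map, and it acts on cochains by restriction. Thus $\check H^*(\partial X;A)$ is the cohomology of
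\[ \check C^*=\varinjlim_{\epsilon\to0}C^*(\mc U_\epsilon). \]

Let $\widetilde C^*$ be the exact complex obtained by augmenting $C^*$ with $A$ in degree $-1$. Restriction is a surjection $\widetilde C^*\to\check C^*$, and we claim that its kernel is $L^*$. It is the identity in degree $-1$. For $f\in C^k$ with $k\geq 0$, consider three conditions.
\begin{enumerate}[label=(\alph*)]
\item For every $\epsilon>0$, there is an $\epsilon$--small simplex in $\supp f$.
\item There is a sequence of simplices in $\supp f$ whose $k+1$ vertices all converge to the same point of $\partial X$.
\item There is a sequence of simplices $\sigma_m\in\supp f$ with $d(1,\Hull(\sigma_m))\to\infty$.
\end{enumerate}
Conditions (a) and (b) are equivalent because $\partial X$ is compact. Conditions (b) and (c) are equivalent by \ref{H:escape}, because every sequence of $k$--simplices has a subsequence converging in $\overline X^{k+1}$. Since (a) says that $f$ is not in the kernel and (c) says that $f\notin L^k$, the claim follows. The short exact sequence
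\[ 0\to L^*\to\widetilde C^*\to\check C^*\to0 \]
now gives connecting isomorphisms $\check H^{k-1}(\partial X;A)\to H^k(L^*)$.

It remains to compare the actions of $G$. Each $g\in G$ is uniformly continuous on $\overline X$. So for every $\epsilon>0$ there is an $\epsilon'>0$ with $gU_{\epsilon'}(x)\subseteq U_\epsilon(gx)$ for all $x\in V$. By Subsection \ref{ss:cech}, the map $g^*$ on \v{C}ech cohomology is induced by $f\mapsto f\cdot g$ on $\widetilde C^*/L^*$. The connecting isomorphisms are therefore $AG$--linear.
\end{proof}

\subsection{Subdividing simplices near their hulls}
The map $\phi$ below replaces a $1$--simplex by a geodesic edge path, up to degenerate simplices. In higher dimensions it cones the subdivided boundary of a simplex to the first vertex, along geodesics.

\begin{prop}\label{prop:subdivide}
There are controlled maps $h\co C_k\to C_{k+1}$, for $k\ge0$, such that
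\[ \phi=\mathrm{id}-\partial h-h\partial \]
takes each $k$--simplex to a linear combination of simplices of diameter at most $k(\delta+1)$.
\end{prop}
\begin{proof}
We construct $h$ by induction on $k$, arranging also that
\begin{equation}\label{eq:carrier}
\text{all vertices occurring in $h\sigma$ lie in $\Hull^k(\sigma)$, for every $k$--simplex $\sigma$.}
\end{equation}
By Lemma \ref{lem:hull}, this makes $h$ controlled on $C_k$, with $c=2k\delta$.

Set $h=0$ on $C_0$, and let $k\ge1$. Since $G$ acts freely and isometrically on $V$, it is enough to treat one simplex $\sigma=(x_0,\dots,x_k)$ in each orbit and extend equivariantly. Put
\[ z=\sigma-h\partial\sigma. \]
By induction, the vertices of $z$ lie in $\Hull^{k-1}(\sigma)$, and the simplices of $\partial z=\phi\partial\sigma$ have diameter at most $(k-1)(\delta+1)$.

Let $r_t\co V\to V$ be the maps of Lemma \ref{lem:comb} for $x=x_0$. Applied to each vertex of a simplex, they define chain maps of $C_*$. Choose $T$ so large that $r_Tz=z$, and define a $\Z$--linear operator by
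\[ \Pi(y_0,\dots,y_l)=\sum_{t=0}^{T-1}\sum_{i=0}^l(-1)^i\,(r_ty_0,\dots,r_ty_i,\,r_{t+1}y_i,\dots,r_{t+1}y_l). \]
The inner sum is the usual prism homotopy from $r_t$ to $r_{t+1}$, so $\partial\Pi+\Pi\partial=r_T-r_0$.

Set $h\sigma=\Pi z$. Its vertices lie on geodesics from $x_0$ to vertices of $z$, so \eqref{eq:carrier} holds. Moreover,
\[ \phi\sigma=z-\partial\Pi z=r_0z+\Pi\partial z. \]
The chain $r_0z$ is a multiple of $(x_0,\dots,x_0)$. By Lemma \ref{lem:comb}, $\Pi$ increases diameters of simplices by at most $\delta+1$. So the simplices of $\Pi\partial z$ have diameter at most $k(\delta+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
We can now prove the theorem from the introduction.

\maintheorem*

\begin{proof}
By Propositions \ref{prop:group} and \ref{prop:boundary}, it suffices to show that the $AG$--linear inclusion $L^*\subseteq E^*$ induces an isomorphism on cohomology, or equivalently that $E^*/L^*$ is exact. Let $h$ and $\phi$ be as in Proposition \ref{prop:subdivide}. By Lemma \ref{lem:controlled}, composition with $h$ preserves $L^*$ and $E^*$, and hence so does composition with $\phi$.

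Let $f\in E^k$. We claim that $f\phi\in L^k$. Put $D=k(\delta+1)$, and let $f_0$ agree with $f$ on simplices of diameter at most $D$ and vanish on the rest. Then $f\phi=f_0\phi$. Choose $R$ with $d(G,\Hull(\sigma))<R$ for all $\sigma\in\supp f$. If $\sigma\in\supp f_0$, then all vertices of $\sigma$ are within $R+2D$ of a single element of $G$, so some translate of $\sigma$ has all its vertices within $R+2D$ of $1$. As $X$ is locally finite, $\supp f_0$ meets only finitely many orbits. As $f$ is orbit-finite, $\supp f_0$ is finite. Thus $f_0\in L^k$, and so $f\phi=f_0\phi\in L^k$, as claimed.

The identity
\[ f=(f\partial)h+(fh)\partial+f\phi \]
now shows that $f\mapsto fh$ induces a contracting homotopy of $E^*/L^*$.
\end{proof}

\begin{thebibliography}{MW20}

\bibitem[Alo92]{Alo92}
J.~M. Alonso, \emph{Combings of groups}, Algorithms and classification in combinatorial group theory, MSRI Publications 23, Springer, 1992, 165--178.

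\bibitem[BM91]{BM91}
M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[BE78]{BE78}
R.~Bieri and B.~Eckmann, \emph{Relative homology and Poincar\'e duality for group pairs}, J. Pure Appl. Algebra \textbf{13} (1978), 277--319.

\bibitem[Bow12]{Bow12}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[Bro82]{Bro82}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[ES52]{ES52}
S.~Eilenberg and N.~Steenrod, \emph{Foundations of algebraic topology}, Princeton University Press, 1952.

\bibitem[EW]{EW}
A.~Engel and C.~Wulff, \emph{Coronas for properly combable spaces}, arXiv:1711.06836.

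\bibitem[Fra]{Fra18}
F.~Franceschini, \emph{A characterization of relatively hyperbolic groups via bounded cohomology}, arXiv:1505.04465.

\bibitem[FO]{FO16}
T.~Fukaya and S.~Oguni, \emph{Coronae of relatively hyperbolic groups and coarse cohomologies}, arXiv:1303.1865.

\bibitem[GM08]{GM08}
D.~Groves and J.~F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem[HR95]{HR95}
N.~Higson and J.~Roe, \emph{On the coarse Baum--Connes conjecture}, Novikov conjectures, index theorems and rigidity, Vol.~2, London Math. Soc. Lecture Note Ser. 227, Cambridge University Press, 1995, 227--254.

\bibitem[Kap09]{K09}
M.~Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. \textbf{18} (2009), 2017--2054.

\bibitem[MW20]{MW}
J.~F. Manning and O.~H. Wang, \emph{Cohomology and the Bowditch boundary}, Michigan Math. J. \textbf{69} (2020); arXiv:1806.07074.

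\bibitem[Min01]{Min01}
I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem[MY]{MY}
I.~Mineyev and A.~Yaman, \emph{Relative hyperbolicity and bounded cohomology}, preprint.

\bibitem[Roe93]{Roe93}
J.~Roe, \emph{Coarse cohomology and index theory on complete Riemannian manifolds}, Mem. Amer. Math. Soc. \textbf{104} (1993), no.~497.

\end{thebibliography}
\end{document}
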